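\documentclass[11pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\E}{\mathrm E}
\newcommand{\FF}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}

\title{A linear bound in a question of Erd\H os on Kneser colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many vertices of the Kneser graph $KG_{n,k}$ can be properly colored in $s$ colors. We prove that $s$ intersecting families in $\binom{[n]}k$ cover at most $\binom nk-\binom{n-s}k$ sets, with equality only for a union of $s$ stars, as soon as $n\ge s+(\frac{10}3+o(1))k$. The bound is uniform in $s$, and it replaces the condition $n>s+(2+\epsilon)k^2$ of Inozemtsev and Kupavskii. An example shows that $\frac{10}3$ cannot be replaced by $2.37$.
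\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and we denote by $2^X$ and $\binom Xk$ the families of all subsets and of all $k$-element subsets of a set $X$. A family is \emph{intersecting} if no two of its members are disjoint. The \emph{star} with \emph{center} $x$ is $\mathcal S_x=\{F\in\binom{[n]}k:x\in F\}$. An intersecting family in $\binom{[n]}k$ is \emph{trivial} if it is contained in a star, and \emph{non-trivial} otherwise. For $n\ge 2k$, no intersecting family in $\binom{[n]}k$ is larger than a star, by the Erd\H os--Ko--Rado theorem \cite{EKR}. For $n>2k$, the theorem of Hilton and Milner \cite{HM} says that every non-trivial one satisfies
\begin{equation}\label{eqhm}
|\FF|\le\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1.
\end{equation}

Erd\H os \cite{ERD} asked how large a union of $s$ intersecting families in $\binom{[n]}k$ can be. Stars with $s$ distinct centers cover $\binom nk-\binom{n-s}k$ sets, and he conjectured that this is the maximum whenever $n-s\ge 2k-1$. The conjecture fails at the bottom of this range (see \cite{FF}), so the problem is to find out where it starts to hold. Frankl and F\"uredi \cite{FF} confirmed it for $s=2$ and $n>\frac{3+\sqrt5}2k$. For fixed $s$, Ellis and Lifshitz \cite{EL} confirmed it for $n\ge 2k+C(s)k^{2/3}$, and Huang \cite{H} has announced that $n\ge 2k+C(s)\sqrt k$ suffices. The exact maximum for $s=2$, $n=2k+1$ was recently found by Naserasr and Wang \cite{NW} and by Zhang \cite{Z}.

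The question is also one about the \emph{Kneser graph} $KG_{n,k}$, in which two sets from $\binom{[n]}k$ are adjacent when they are disjoint. It asks for the largest $s$-colorable induced subgraph. Since $\chi(KG_{n,k})=n-2k+2$ by the theorem of Lov\'asz \cite{L}, it is natural to let $s$ grow up to this value. Here much less is known. Frankl's bound \cite{Fr} for the Erd\H os Matching Conjecture shows that stars are optimal for $n\ge(2s+1)k-s$. Inozemtsev and Kupavskii \cite{IK} proved that, for large $n>(2+\epsilon)k^2$, any $s<n$ non-trivial intersecting families cover fewer sets than $s$ stars. They deduced that stars are optimal for $n>s+(2+\epsilon)k^2$. To our knowledge this is the best published condition for a large number of colors, cf.\ \cite{NW,Z}.

We show that it is enough for $n-s$ to be linear in $k$.

\begin{theorem}\label{main}
Let $k\ge2$, $s\ge1$ and $n$ be integers such that
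\begin{equation}\label{cond}
n\ge s+\tfrac{10}3k+100\sqrt{k\ln k}.
\end{equation}
If $\FF\subset\binom{[n]}k$ is a union of $s$ non-trivial intersecting families, then $|\FF|<\binom nk-\binom{n-s}k$.
\end{theorem}

As in \cite{IK}, trivial families can be removed one at a time. Suppose that one of the $s$ families lies in $\mathcal S_x$. The members of $\FF$ that avoid $x$ form a union of $s-1$ intersecting families on $n-1$ points, and the difference $n-s$ has not changed. By induction on $s$, we get $|\FF|\le\binom{n-1}{k-1}+\binom{n-1}k-\binom{n-s}k$. Equality requires that $\mathcal S_x\subset\FF$ and that the smaller union is extremal. Thus Theorem~\ref{main} implies the following.

\begin{theorem}\label{main2}
Let $k\ge2$, $s\ge1$ and $n$ satisfy \eqref{cond}. If $\FF\subset\binom{[n]}k$ is a union of $s$ intersecting families, then $|\FF|\le\binom nk-\binom{n-s}k$. Equality holds if and only if $\FF$ is a union of $s$ stars with distinct centers.
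\end{theorem}

In particular, the conjecture of Erd\H os holds for $n\ge s+64k$ and every $k\ge 2$, and for $n\ge s+3.34k$ once $k$ is large. This is best possible up to the constant. The counterexamples in \cite{IK} reach $n-s\approx2.25k$. One gets slightly further with disjoint triples, a construction that Kiselev and Kupavskii \cite[Section~2.1]{KK} used for $n-s=2k$.

\begin{theorem}\label{main3}
Let $k$ be sufficiently large, $2k\le n-s\le2.37k$ and $s\ge\lfloor (n-s)/2\rfloor$. Then some $s$ intersecting families in $\binom{[n]}k$ cover more than $\binom nk-\binom{n-s}k$ sets.
\end{theorem}

Hence, asymptotically, the least $c$ for which stars are optimal whenever $n\ge s+ck$ lies between $2.37$ and $\frac{10}3$. We were not able to determine it. The triples may well be the worst case, which would give $c\approx2.375$.

Let us say a few words about the proof of Theorem~\ref{main}. Kleitman \cite{Kl} showed that $s$ intersecting families in $2^{[n]}$ miss at least $2^{n-s}$ sets. Alon and, independently, Szemer\'edi applied this to Kneser graphs (see \cite[Appendix~B]{MY}), and it is the starting point of \cite{EL}. For large $s$ the count alone says little, because sets of size less than $k$ may account for all of it. We construct instead a random uncovered set whose size is under control. The elements are treated one by one, in an adaptive order. Each is either discarded or included according to a toss of a coin of bias $0.3$. A potential function, in the spirit of Erd\H os and Selfridge \cite{ES}, shows that on average at most $s$ elements have to be discarded. This forces every family in a counterexample to be very close to a star. We then finish with a cross-intersection argument, following the scheme of stability and bootstrapping from \cite{EL}. No topology is used.

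\section{Proofs}

Throughout, $d:=n-s$, and $\log$ stands for the binary logarithm.

\subsection{Preliminaries}

For $n\ge k^3$, Theorem~\ref{main} follows directly from \eqref{eqhm}, cf.\ \cite[Proposition~1]{IK}.

\begin{proposition}\label{hmbound}
Let $k\ge2$, $n\ge k^3$ and $1\le s\le n$. A union of $s$ non-trivial intersecting families in $\binom{[n]}k$ has size less than $\binom nk-\binom{n-s}k$.
\end{proposition}
\begin{proof}
By \eqref{eqhm}, each family has size at most $(k+1)\binom{n-2}{k-2}=\frac{k^3-k}{n(n-1)}\binom nk<\frac1n\binom nk$. On the other hand, $\binom{n-s}k\le\frac{n-s}n\binom nk$.
\end{proof}

We use the Kruskal--Katona theorem in the form due to Lov\'asz.

\begin{theorem}[{\cite[Problem~13.31]{L2}}]\label{kk}
Let $\mathcal A$ be a family of $\binom y\ell$ sets of size $\ell$, where $y\ge\ell$ is real, and let $1\le j\le\ell$. Then at least $\binom yj$ sets of size $j$ are contained in members of $\mathcal A$.
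\end{theorem}

\begin{corollary}\label{expand}
Let $|U|=d\ge3k$ and $m\in\{k-1,k\}$, and let $\mathcal A\subset\binom Um$ have size $\rho\binom dm>0$. Then at least $\sqrt\rho\binom d{k-1}$ sets from $\binom U{k-1}$ are disjoint from some member of $\mathcal A$.
\end{corollary}
\begin{proof}
Put $\ell=d-m\ge2k$ and write $|\mathcal A|=\binom y\ell$ with $\ell\le y\le d$. Then $\rho=\prod_{i=0}^{\ell-1}\frac{y-i}{d-i}$. The factors lie in $(0,1]$ and do not increase with $i$, so the product of the first $k-1$ of them is at least $\sqrt\rho$. That is, $\binom y{k-1}\ge\sqrt\rho\binom d{k-1}$. Apply Theorem~\ref{kk} to the complements in $U$ of the members of $\mathcal A$.
\end{proof}

We also need the edge-isoperimetric inequality for the cube.

\begin{theorem}[\cite{Har,Hart}]\label{iso}
For every non-empty $\D\subset2^V$, there are at least $|\D|\log(2^{|V|}/|\D|)$ pairs $(A,A')$ with $A\in\D$, $A'\in 2^V\setminus\D$ and $|A\triangle A'|=1$.
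\end{theorem}

A \emph{down-set} is a family closed under taking subsets. For a non-empty down-set $\D\subset2^V$ and $v\in V$, put
$$\D(\bar v)=\{A\in\D:v\notin A\},\qquad\D(v)=\{A\setminus\{v\}:v\in A\in\D\}.$$
We view both as down-sets on the ground set $V\setminus\{v\}$. Note that $\D(v)\subset\D(\bar v)$. Define
$$u=u(\D)=\log\frac{2^{|V|}}{|\D|}\ge0,\qquad t_v=\frac{|\D(\bar v)|-|\D(v)|}{|\D|}\in[0,1],$$
and $u(\emptyset)=\infty$. We will work with the functions
$$a(t)=\log(1+t),\qquad z(t)=-\log(1-t),\qquad h(t)=\tfrac{1+t}2a(t)-\tfrac{1-t}2z(t),$$
where $z(1)=\infty$ and $h(1)=1$. Since $|\D(\bar v)|=\frac{1+t_v}2|\D|$ and $|\D(v)|=\frac{1-t_v}2|\D|$, we have
\begin{equation}\label{equ}
u(\D(\bar v))=u-a(t_v),\qquad u(\D(v))=u+z(t_v).
\end{equation}
The function $a$ is concave, while $z$ and $h$ are convex. As $a(0)=z(0)=0$, the ratio $z(t)/a(t)$ is increasing. Moreover, $a(t)/t=\frac1{\ln2}\int_0^1\frac{dy}{1+ty}$ is convex, and at $t=1$ it has value $1$ and derivative $\frac1{2\ln2}-1<-\frac14$. Therefore
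\begin{equation}\label{eqa}
a(t)\ge t\Big(1+\frac{1-t}4\Big)\ge t\qquad\text{for }t\in[0,1].
\end{equation}
All numerical claims about these functions follow from the next table, rounded to four places.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$t$&$a(t)$&$z(t)$&$h(t)$&$\log(2t)$\\
\midrule
$0.52$&$0.6041$&$1.0589$&$0.2050$&$0.0566$\\
$0.63$&$0.7049$&$1.4344$&$0.3091$&$0.3334$\\
$0.71$&$0.7740$&$1.7859$&&\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{infl}
Let $\D\subset2^V$ be a non-empty down-set, and let $v,v',v''$ denote distinct elements of $V$.
\begin{itemize}
\item[(i)] $\sum_{y\in V}t_y\ge u$.
\item[(ii)] If $t_v<1$, then $\sum_{y\ne v}t_y\ge u-h(t_v)$.
\item[(iii)] $t_v+t_{v'}\le2^{u-1}$ and $t_v+t_{v'}+t_{v''}\le1+2^{u-2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Exactly $t_y|\D|$ of the pairs in Theorem~\ref{iso} have $A\triangle A'=\{y\}$, which gives (i). Applying Theorem~\ref{iso} to $\D(\bar v)$ and $\D(v)$ and using \eqref{equ}, we get
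$$\sum_{y\ne v}t_y\ge\tfrac{1+t_v}2\big(u-a(t_v)\big)+\tfrac{1-t_v}2\big(u+z(t_v)\big)=u-h(t_v).$$
For (iii), let $\chi_y(A)$ be $-1$ if $y\in A$ and $1$ otherwise, so that $t_y|\D|=\sum_{A\in\D}\chi_y(A)$. The function $\chi_v+\chi_{v'}$ equals $2$ on $2^{|V|-2}$ sets and is at most $0$ elsewhere. The function $\chi_v+\chi_{v'}+\chi_{v''}$ equals $3$ on $2^{|V|-3}$ sets and is at most $1$ elsewhere. Sum over $\D$ and divide by $|\D|=2^{|V|-u}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The \emph{cost} of a down-set $\D\subset 2^V$ is
$$\Phi(\D)=u+0.3w,\qquad\text{where } u=u(\D)\text{ and }w=\max\{u-1,0\}.$$
For non-empty $\D$ and $v\in V$, put $b_v=\Phi(\D)-\Phi(\D(\bar v))$ and $c_v=\Phi(\D(v))-\Phi(\D)$. By \eqref{equ},
\begin{equation}\label{eqbc}
b_v=a(t_v)+0.3\min\{a(t_v),w\}\ge a(t_v),\qquad c_v\le1.3z(t_v).
\end{equation}
We call $v$ \emph{heavy} for $\D$ if $0.3c_v>0.7b_v$. This includes the case $\D(v)=\emptyset$, in which $c_v=\infty$. Since $z(0.52)<1.754\,a(0.52)$ and $0.7-0.3\cdot1.3\cdot1.754>\frac1{70}$, we have
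\begin{equation}\label{light}
0.7b_v-0.3c_v\ge b_v/70\qquad\text{whenever }t_v\le0.52.
\end{equation}
In particular, such elements are not heavy. The argument rests on the following statement, whose proof is postponed to the end of this subsection.

\begin{theorem}\label{key}
Let $\D\subset2^V$ be a non-empty down-set with $b_v<1$ for all $v\in V$. Then at most $\sum_{v\in V}b_v$ elements are heavy for $\D$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{hmbound}, we may assume that $n<k^3$. Let $\FF_1,\dots,\FF_s$ be the non-trivial intersecting families, and suppose for a contradiction that at most $\binom dk$ sets from $\binom{[n]}k$ are \emph{uncovered}, that is, lie in none of them.

Extend each $\FF_i$ to a maximal intersecting family $\G_i\subset2^{[n]}$. Such a family is closed under taking supersets and contains exactly one set from each complementary pair. Hence $\D_i=2^{[n]}\setminus\G_i$ is a down-set with $u(\D_i)=\Phi(\D_i)=1$. The down-set $\Delta=\D_1\cap\dots\cap\D_s$ has at most $\binom dk$ sets of size $k$. By Theorem~\ref{kk},
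\begin{equation}\label{levels}
\Big|\Delta\cap\binom{[n]}j\Big|\le\binom dj\qquad\text{for all }j\ge k.
\end{equation}

\medskip\noindent\emph{Step 1: a random member of $\Delta$.}
Put $p=0.3$. A \emph{state} of our process consists of a set $V\subset[n]$ of undecided elements, a set $B\in\Delta$ disjoint from $V$, and the number $N$ of coin tosses made so far. We start with $V=[n]$, $B=\emptyset$ and $N=0$. In a given state, consider the non-empty down-sets
$$\D_i'=\{A\subset V:A\cup B\in\D_i\}\subset2^V,\qquad i\in[s],$$
and let $t_v^i,b_v^i,c_v^i$ be the quantities defined above for $\D'_i$. The \emph{potential} of the state is
$$\Psi=N+|V|-\sum_{i=1}^s\Phi(\D_i').$$
There are two kinds of moves, and the \emph{gain} of a move is the expected change of $\Psi$.
\begin{itemize}
\item We may \emph{discard} any $v\in V$, which means that we only remove it from $V$. Each $\D'_i$ is replaced by $\D_i'(\bar v)$, so the gain is $\sum_ib_v^i-1$.
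\item We may \emph{toss} $v\in V$ if it is not heavy for any $\D_i'$. This means that we remove $v$ from $V$, increase $N$ by $1$, and add $v$ to $B$ with probability $p$. All $\D'_i(v)$ are non-empty, so $B$ stays in $\Delta$. The gain is $\sum_i(0.7b_v^i-0.3c_v^i)\ge0$.
\end{itemize}
If $V\ne\emptyset$, then some move has non-negative gain. Indeed, otherwise each $v\in V$ satisfies $\sum_ib_v^i<1$ and is heavy for some $\D_i'$. Then Theorem~\ref{key} applies to every $\D_i'$, and we get the contradiction
$$|V|\le\sum_{i=1}^s\big|\{v\in V:v\text{ is heavy for }\D'_i\}\big|\le\sum_{v\in V}\sum_{i=1}^sb_v^i<|V|.$$

Fix in every state a move of maximum gain, and run the process until $V=\emptyset$. Let $\eta\ge0$ be the gain of the first move. From now on, $B$ and $N$ denote the final values. We have $\Psi=n-s=d$ at the start. At the end each $\D_i'$ equals $\{\emptyset\}=2^V$, so $\Psi=N$. Therefore
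\begin{equation}\label{EN}
\E N\ge d+\eta.
\end{equation}

\medskip\noindent\emph{Step 2: the first gain is tiny.}
Two different runs of the process agree until a toss of the same element has different outcomes, so they produce different sets $B$. A run has probability $p^{|B|}(1-p)^{N-|B|}$. Thus \eqref{levels} gives
$$\E\big[(1-p)^{d-N}\mathbf 1_{|B|\ge k}\big]\le\sum_{j=k}^d\binom djp^j(1-p)^{d-j}\le1.$$
Put $\beta=-\ln(1-p)>\frac13$ and $X=N-d+1/\beta$. Then $(1-p)^{d-N}=e^{\beta(N-d)}\ge\beta X$, and so $\E[X\mathbf 1_{|B|\ge k}]\le1/\beta$. Since $\E X\ge\eta+1/\beta$ by \eqref{EN}, we obtain $\eta\le\E[X\mathbf 1_{|B|<k}]$.

We always have $X\le s+3\le n$. If $X>0$ and $|B|<k$, then $N\ge d-2$, and at most $k-1$ of the first $d-2$ tosses added an element to $B$. By Hoeffding's inequality \cite{Ho}, $\Pr[\mathrm{Bin}(m,p)\le pm-x]\le e^{-2x^2/m}$ for $x\ge 0$. Hence
$$\eta\le n\Pr\big[\mathrm{Bin}(d-2,p)\le k-1\big]\le n\exp\big(-2(pd-k)^2/d\big).$$
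The function $(pd-k)^2/d$ increases for $d\ge k/p$. By \eqref{cond}, we have $d\ge d_0:=\frac{10}3k+100\sqrt{k\ln k}$. Also $pd_0-k=30\sqrt{k\ln k}$, and $d_0\le64k$ because $\ln k\le k/e$. It follows that
\begin{equation}\label{eta}
\eta\le n\exp\big(-\tfrac{1800}{64}\ln k\big)\le nk^{-28}.
\end{equation}

\medskip\noindent\emph{Step 3: each family is close to a star.}
In this step, $t_v^i$ and $b_v^i$ refer to the initial state, where every available move has gain at most $\eta$. Call $v$ \emph{large} if $t_v^i>0.52$ for some $i$. By Lemma~\ref{infl}(iii) with $u=1$, each $i$ makes at most one element large, so there are at most $s$ large elements. Any element may be discarded, so $\sum_ib_v^i\le1+\eta$ for all $v$. If $v$ is not large, then it may be tossed, and \eqref{light} gives $\sum_ib_v^i\le70\eta$. Altogether,
\begin{equation}\label{sumb}
\sum_{i=1}^s\sum_{v\in[n]}b_v^i\le s+70n\eta.
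\end{equation}
For each $i$, choose $v_i\in[n]$ that maximizes $t_v^i$, and put $\delta_i=1-t^i_{v_i}$. By \eqref{eqbc}, \eqref{eqa} and Lemma~\ref{infl}(i),
$$\sum_{v}b_v^i\ge\Big(1+\frac{\delta_i}4\Big)\sum_vt_v^i\ge1+\frac{\delta_i}4.$$
Combining this with \eqref{sumb}, \eqref{eta} and $280n^6<280k^{18}<k^{28}$, we get
\begin{equation}\label{delta}
\sum_{i=1}^s\delta_i\le280n\eta\le280n^2k^{-28}\le n^{-4}.
\end{equation}

We claim that
\begin{equation}\label{sparse}
\Big|\FF_i\cap\binom Yk\Big|\le\delta_i\binom{|Y|}k\qquad\text{whenever }Y\subset[n]\setminus\{v_i\}\text{ and }|Y|\ge2k.
\end{equation}
Indeed, a uniformly random set $A\subset[n]\setminus\{v_i\}$ lies in $\G_i$ with probability $1-\frac12(1+t^i_{v_i})=\delta_i/2$. The event $|A\cap Y|\ge k$ has probability at least $\frac12$. Conditioned on it, a random $k$-subset of $A\cap Y$ is uniformly distributed in $\binom Yk$. If this subset lies in $\FF_i$, then $A\in\G_i$. This proves \eqref{sparse}.

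\medskip\noindent\emph{Step 4: the exact bound.}
Put $U=[n]\setminus\{v_1,\dots,v_s\}$. Suppose that $U$ contains a set $Y$ of size $d+1$. By \eqref{delta} and \eqref{sparse}, the number of uncovered $k$-subsets of $Y$ is at least
$$(1-n^{-4})\binom{d+1}k>\Big(1-\frac k{d+1}\Big)\binom{d+1}k=\binom dk,$$
a contradiction. Hence the $v_i$ are distinct and $|U|=d$.

Let $L$ be the maximum of $|\FF_i\cap\binom Yk|$ over all $i\in[s]$ and all $Y$ such that $U\subset Y\subset[n]\setminus\{v_i\}$ and $|Y|\le d+1$. Since $d\ge3k$, \eqref{delta} and \eqref{sparse} give
\begin{equation}\label{L}
L\le n^{-4}\binom{d+1}k\le\frac32n^{-4}\binom dk.
\end{equation}
Let $M_i$ be the number of sets $R\in\binom U{k-1}$ with $R\cup\{v_i\}\notin\FF_i$. Among the $k$-subsets of $U\cup\{v_i\}$, at least $\binom dk-L+M_i$ lie outside $\FF_i$, and each of the other $s-1$ families contains at most $L$. At most $\binom dk$ sets are uncovered, so
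\begin{equation}\label{M}
M_i\le sL\qquad\text{for every }i\in[s].
\end{equation}

On the other hand, if $v_i\notin F\in\FF_i$, then every $R\in\binom{U\setminus F}{k-1}$ is counted in $M_i$, because $R\cup\{v_i\}$ is disjoint from $F$. As $\FF_1$ is non-trivial, this shows that $M_1>0$, and so $L>0$ by \eqref{M}. Take $i$ and $Y$ for which $L$ is attained. The traces $F\cap U$ of the sets $F\in\FF_i\cap\binom Yk$ are distinct and have size $k$ or $k-1$. At least $L/2$ of them have the same size $m$, and they form a family of density at least $L/\big(2\binom dk\big)$ in $\binom Um$. By Corollary~\ref{expand}, the inequality $\binom d{k-1}\ge\frac kd\binom dk$ and \eqref{L},
$$M_i\ge\frac kd\sqrt{\frac L2\binom dk}\ge\frac{kn^2}{\sqrt3\,d}\,L>nL.$$
This contradicts \eqref{M} and completes the proof.
\end{proof}

It remains to prove Theorem~\ref{key}.

\begin{proof}[Proof of Theorem~\ref{key}]
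By \eqref{eqa} and \eqref{eqbc}, we have $t_y\le b_y<1$ for all $y\in V$. We may assume that heavy elements exist. Let $v$ be one of them, and put $t=t_v$. Then $t>0.52$ by \eqref{light}.

Suppose that $a(t)\le w$. Then $1.3a(t)=b_v<1<1.3a(0.71)$, so $t<0.71$. As $z(0.71)<2.31a(0.71)$, we get $c_v\le1.3z(t)<2.31b_v<\frac73b_v$, although $v$ is heavy. Thus, by \eqref{eqbc}, every heavy element $v$ satisfies
\begin{equation}\label{heavy}
w<a(t_v),\qquad b_v=a(t_v)+0.3w,\qquad3.9z(t_v)>7a(t_v)+2.1w.
\end{equation}

Assume first that $v$ is the only heavy element. We have $u\ge a(t)$ by \eqref{equ}, so Lemma~\ref{infl}(ii) gives
$$\sum_{y\in V}b_y\ge a(t)+\sum_{y\ne v}t_y\ge a(t)+u-h(t)\ge2a(t)-h(t).$$
The right-hand side is concave in $t$, exceeds $1.003$ at $t=0.52$, and equals $1$ at $t=1$. So it is at least $1$, as required.

Assume now that there are at least two heavy elements. Let $v$ be one with the smallest value $t=t_v$, let $v'$ be another one, and put $t'=t_{v'}\ge t$. By Lemma~\ref{infl}(iii), $2^{u-1}\ge t+t'>1$. Hence
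\begin{equation}\label{eqw}
w=u-1\ge\log(t+t')\ge\log(2t).
\end{equation}
Together with \eqref{heavy}, this shows that the convex function $3.9z(x)-7a(x)-2.1\log(2x)$ is positive at $x=t$. It is negative both at $x=0.52$ and at $x=0.63$, so $t>0.63$.

If there were a third heavy element, then Lemma~\ref{infl}(iii) and \eqref{heavy} would give
$$6t-2\le2^{u-1}=2^w<1+t,$$
that is, $t<0.6$. So $v$ and $v'$ are the only heavy elements. By \eqref{heavy}, Lemma~\ref{infl}(ii) and \eqref{eqw},
\begin{align*}
\sum_{y\in V}b_y&\ge a(t)+a(t')+0.6w+\sum_{y\ne v,v'}t_y\\
&\ge a(t)+a(t')+0.6w+(1+w)-h(t)-t'\\
&\ge1+a(t)+a(t')-h(t)-t'+1.6\log(t+t').
\end{align*}
The last expression increases with $t'$, since the derivative of its final term is at least $0.8/\ln2>1$. Therefore
$$\sum_{y\in V}b_y\ge1+2a(t)-h(t)-t+1.6\log(2t).$$
The right-hand side is concave in $t$, exceeds $2.003$ at $t=0.63$, and equals $2.6$ at $t=1$. So it is greater than $2$, and the theorem follows.
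\end{proof}

\subsection{Proof of Theorem~\ref{main3}}

Put $r=\lfloor d/2\rfloor\le s$. Split $[n]$ into $r$ triples $T_1,\dots,T_r$, a set $C$ of size $s-r$, and $d-2r\le1$ further points. Take the stars with centers in $C$ and the $r$ intersecting families
$$\mathcal T_i=\Big\{A\in\binom{[n]}k:|A\cap T_i|\ge2\Big\}.$$
A $k$-set is uncovered exactly when it avoids $C$ and meets each triple in at most one point. The number of such sets is the coefficient of $x^k$ in $(1+3x)^r(1+x)^{d-2r}$. Substituting $x=1.8$, we see that it is at most $2.8\cdot6.4^{d/2}\cdot1.8^{-k}$.

The stars leave $\binom dk\ge\frac1{d+1}e^{k\psi(d/k)}$ sets uncovered, where $\psi(y)=y\ln y-(y-1)\ln(y-1)$. The function
$$\psi(y)-\tfrac y2\ln6.4+\ln1.8$$
is concave, and its values at $y=2$ and $y=2.37$ are $0.1177\ldots$ and $0.0018\ldots$, respectively. Hence it exceeds $0.001$ on $[2,2.37]$. The stars therefore leave at least $e^{0.001k}/(2.8(d+1))$ times as many sets uncovered as our families do, and this factor is greater than $1$ for large $k$. \qed

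\begin{thebibliography}{99}

\bibitem{EL} D. Ellis and N. Lifshitz, \emph{On the union of intersecting families}, Combin. Probab. Comput. 28 (2019), 826--839.

\bibitem{ERD} P. Erd\H os, \emph{Problems and results in combinatorial analysis}, Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Tomo II, Accad. Naz. Lincei, 1976, 3--17.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem{ES} P. Erd\H os and J. L. Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A 14 (1973), 298--301.

\bibitem{Fr} P. Frankl, \emph{Improved bounds for Erd\H os' Matching Conjecture}, J. Combin. Theory Ser. A 120 (2013), 1068--1072.

\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Extremal problems concerning Kneser graphs}, J. Combin. Theory Ser. B 40 (1986), 270--284.

\bibitem{Har} L. H. Harper, \emph{Optimal assignments of numbers to vertices}, J. Soc. Indust. Appl. Math. 12 (1964), 131--135.

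\bibitem{Hart} S. Hart, \emph{A note on the edges of the $n$-cube}, Discrete Math. 14 (1976), 157--163.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, \emph{Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 18 (1967), 369--384.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{H} Y. Huang, \emph{Star-complemented families: From local covers to unions of stars}, arXiv:2612.24373.

\bibitem{IK} E. Inozemtsev and A. Kupavskii, \emph{Two questions on Kneser colorings}, arXiv preprint, May 2024.

\bibitem{KK} S. Kiselev and A. Kupavskii, \emph{Sharp bounds for the chromatic number of random Kneser graphs}, arXiv:1810.01161.

\bibitem{Kl} D. J. Kleitman, \emph{Families of non-disjoint subsets}, J. Combin. Theory 1 (1966), 153--155.

\bibitem{L} L. Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A 25 (1978), 319--324.

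\bibitem{L2} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{MY} S. Moran and A. Yehudayoff, \emph{On weak $\epsilon$-nets and the Radon number}, arXiv:1707.05381.

\bibitem{NW} R. Naserasr and L. Wang, \emph{A unified perspective on the Erd\H os--Ko--Rado and Kneser--Lov\'asz theorems}, arXiv:2612.42004.

\bibitem{Z} H. Zhang, \emph{On $r$-independent sets in $K_{n:k}$}, arXiv:2612.43430.

\end{thebibliography}

\end{document}
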